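# The Yamabe flow on manifolds with arbitrary edges: sharp existence, asymptotics and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a canonical Yamabe flow on every noncompact Riemannian manifold of dimension at least three. A metric of finite volume admits a flow of finite volume if and only if its Yamabe constant is finite, and the normalized flow then exists for all time. If the Yamabe constant at infinity is positive, the scalar curvature instantly becomes bounded. In that case the normalized flow either converges uniformly or loses a definite amount of volume along every sequence of times. For an arbitrary incomplete edge metric we express the existence criterion through one eigenvalue of the link, and we find the leading asymptotics of the flow at the edge.

## 1. Introduction

### 1.1 Notation

Throughout, $(M,g_0)$ is a connected noncompact Riemannian manifold without boundary, of dimension $n\ge3$. It need not be complete. Put
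$$a=\tfrac{4(n-1)}{n-2},\qquad N=\tfrac{n+2}{n-2},\qquad p=N+1,\qquad L=-a\Delta+S_0,$$
where $S_0$ is the scalar curvature of $g_0$. A conformal metric $g=fg_0=u^{4/(n-2)}g_0$ has scalar curvature $S=u^{-N}Lu$. A *Yamabe flow* is a smooth solution on $M\times[0,T)$ of $\partial_tg=-Sg$. Two equivalent forms of this equation are
$$\partial_tf=a\frac{\Delta u}{u}-S_0,\qquad u^{N-1}\partial_tu=-\tfrac{n-2}{4}Lu. \tag{1.1}$$

For any real function $f$ put $\|fg_0\|=(\int|f|^{n/2}dV_{g_0})^{2/n}$. This norm does not depend on the background metric chosen in the conformal class, and $\|g\|=\operatorname{Vol}(g)^{2/n}$. The *normalization* of a flow of finite volume is $\bar g(\tau)=g(t)/\|g(t)\|$, where $\tau=\int_0^t\|g(s)\|^{-1}ds$.

Let $E(w)=\int(a|\nabla w|^2+S_0w^2)$. For open $U\subset M$ put
$$Y(U)=\inf\{E(w):w\in C_c^\infty(U),\ \|w\|_p=1\},\qquad Y=Y(M),\qquad Y_\infty=\sup_{K\text{ compact}}Y(M\setminus K).$$
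The constant at infinity $Y_\infty$ was introduced by Kim [K]. One has $Y\le Y_\infty\le Y(S^n)$.

*Cutoffs* are compactly supported Lipschitz functions $0\le\eta_j\le1$ with $\eta_j\to1$ almost everywhere. A metric is *parabolic* if it has cutoffs with $\int|\nabla\eta_j|^2\to0$. We write $A\asymp B$ for $C^{-1}B\le A\le CB$.

**Edge metrics.** Let $M$ be the interior of a compact manifold whose boundary fibres over a closed manifold $B$ of dimension $b\ge0$. The projection is $\pi$, and the fibres $F_y$ are closed and connected, of dimension $k\ge1$. Thus $n=1+b+k$. We call $g_0$ an *edge metric* if, in a collar with coordinate $x$,
$$g_0=dx^2+\pi^*g_B+x^2\kappa+e,\qquad |e|+x|\nabla e|+x^2|\nabla^2e|=O(x^\delta)$$
for some $\delta>0$. Here $\kappa$ is a smooth symmetric tensor on the boundary that restricts to metrics $\kappa_y$ on the fibres. Norms and derivatives are those of $g_0-e$. This class contains the edge metrics treated in [BV1].

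### 1.2 Previous results

Bahuaud and Vertman [BV1] proved short-time existence for *feasible* edge metrics with $S_0$ in a higher Hölder space. Feasibility requires, among other things, a Riemannian submersion, isospectral fibres, a spectral gap and $|e|=O(x^2)$. In [BV2] they weakened feasibility and proved uniqueness. They also proved long-time existence and convergence when $S_0<0$ everywhere. Lye and Vertman [LV] proved long-time existence when $Y>0$. Shao [Sh] and Roidos [R] obtained further short-time results on incomplete manifolds.

The most general long-time result I know is due to Carron, Lye and Vertman [CLV]. They treat compact Ahlfors regular spaces with a Sobolev inequality, including stratified spaces, and assume $Y>0$ and $S_0\in L^q$ for some $q>n/2$. They prove long-time existence and a concentration–compactness alternative. They obtain convergence along subsequences under a low-energy condition, and full convergence under an additional eigenvalue criterion.

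On an edge, the hypotheses of [BV1, BV2, CLV] force $S_{\kappa_y}\equiv k(k-1)$. They exclude even the cone over a round sphere of radius different from $1$. The elliptic problem has been studied without this restriction by Akutagawa–Botvinnik [AB] and Akutagawa–Carron–Mazzeo [ACM].

On general noncompact manifolds, existence is known under completeness and curvature assumptions on a background metric [MA, Ma]. Schulz [Sc] studied a closed manifold minus a $b$-dimensional submanifold. He showed that the flow is unique if $b\le(n-2)/2$, and that otherwise there is also an instantaneously complete flow. He records existence on an arbitrary open manifold as unknown [Sc, remark after Theorem 5].

### 1.3 New results

**Theorem 1.** *Every $(M,g_0)$ carries a Yamabe flow $g(t)$, $0\le t<T$, with $g(0)=g_0$, such that*
$$\|(g(t)-\tilde g(t))_+\|\le\|(g_0-\tilde g(0))_+\| \tag{1.2}$$
*for every Yamabe flow $\tilde g$ in the conformal class, as long as both exist. It satisfies $S\ge-1/t$. Either $T=\infty$, or $g(t)\to0$ almost everywhere as $t\uparrow T$. If there are cutoffs with $\int|\nabla\eta_j|^n\to0$, it is the only Yamabe flow starting at $g_0$.*

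By (1.2), $g$ is the smallest flow starting at $g_0$. We call it the *minimal flow*.

**Theorem 2.** *Let $\operatorname{Vol}(g_0)=1$.*

*(a) If $Y=-\infty$, every Yamabe flow starting at $g_0$ has infinite volume at every $t>0$.*

*(b) If $Y>-\infty$, the minimal flow has finite volume and $\int(1+tS)^{n/2}dV_{g(t)}\le1$. Its normalization exists for all $\tau\in[0,\infty)$, and for $\tau>0$ it solves*
$$\partial_\tau\bar g=(\sigma-\bar S)\bar g,\qquad \sigma=\int\bar S\,dV_{\bar g}.$$

*(c) Let $\tilde g$ be a Yamabe flow starting at $g_0$ with $\operatorname{Vol}(\tilde g(t))\to1$ as $t\to0$. Suppose that on each compact interval of positive times $\tilde g$ is bounded above by a parabolic conformal metric. Then $\tilde g$ is the minimal flow.*

*(d) If $-\infty<Y<0$, then $\bar g(\tau)$ converges in $C^\infty_{\rm loc}$ to a metric $g_\infty$ of constant scalar curvature $Y$, and $\|\bar g(\tau)-g_\infty\|\le Ce^{-|Y|\tau}$.*

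**Theorem 3.** *Let $\operatorname{Vol}(g_0)=1$ and $Y_\infty>0$. Then $Y>-\infty$, and the minimal flow has the following properties.*

*(a) There is a parabolic conformal metric $\hat g$ such that, on each compact subinterval of $(0,T)$, we have $g(t)\asymp\hat g$ and $S$ is bounded.*

*(b) The function $\sigma$ decreases to a finite limit $\sigma_\infty$, and exactly one of the following holds.*

- *(i) There is a conformal metric $g_\infty$ of constant scalar curvature $\sigma_\infty$ such that $\bar g(\tau)/g_\infty\to1$ uniformly on $M$ as $\tau\to\infty$.*
- *(ii) $\sigma_\infty\ge Y_\infty$, and every sequence $\tau_i\to\infty$ has a subsequence along which $\bar g(\tau_i)$ converges almost everywhere to a limit of volume at most $1-(Y_\infty/\sigma_\infty)^{n/2}$.*

*(c) Alternative (i) holds if $Y\le0$, or if $\sigma(\tau_0)\le Y_\infty$ for some $\tau_0>0$. It also holds if $g_0$ is parabolic, $S_0\in L^1$ and $\int S_0\le Y_\infty$.*

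For an edge metric put $\beta=(k-1)/2$. Let $\mu(y)$ be the lowest eigenvalue of
$$P_y=-\Delta_{\kappa_y}+a^{-1}\big(S_{\kappa_y}-k(k-1)\big)+\beta^2,$$
and let $\omega(y,\cdot)>0$ be its $L^2$-normalized eigenfunction. Both depend smoothly on $y$, because the eigenvalue is simple.

**Theorem 4.** *Let $g_0$ be any edge metric of unit volume. Then $g_0$ is parabolic and $S_0\in L^1$. A Yamabe flow of finite volume starts at $g_0$ if and only if $\mu\ge0$ on $B$. More precisely:*

*(a) If $\mu(y_0)<0$, every Yamabe flow starting at $g_0$ satisfies $g(t)\ge ct\,x^{-2}g_0$ near $F_{y_0}$, with $c>0$.*

*(b) If $\mu\ge0$, then $Y>-\infty$, so the normalized flow exists for all time.*

*(c) Suppose $\mu>0$, or $\mu\ge0$ and $b\ge1$. Then $Y_\infty>0$, so Theorem 3 applies. For each $t\in(0,T)$ the conformal factor of the minimal flow satisfies*
$$u(t)=x^{\gamma(y)}\,\omega\cdot\big(c(t,y)+O(x^\alpha)\big),\qquad \gamma=\sqrt{\mu}-\beta,$$
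*where $\alpha>0$ and $c(t,\cdot)$ is a positive Hölder function on $B$.*

*(d) If $b=0$, there is only one Yamabe flow starting at $g_0$. Near a cone point with $\mu=0$ it satisfies $g(t)\ge c(t)(x\log x)^{-2}g_0$ for $t>0$, with $c(t)>0$. Thus that end instantly becomes complete.*

**Corollary 5.** *An edge metric $g_0$ admits a Yamabe flow with $g(t)\asymp g_0$ on some interval $[0,t_1]$ if and only if, for every $y$, the lowest eigenvalue of $-a\Delta_{\kappa_y}+S_{\kappa_y}$ equals $k(k-1)$. This flow is unique. Its normalization exists for all time and is uniformly equivalent to $g_0$ on bounded time intervals.*

**Comparison with earlier work.** Theorem 4 replaces feasibility and the curvature hypothesis of [BV1] by a necessary and sufficient condition.

Theorems 2 and 3 apply to the regular part of any compact stratified space with an iterated edge metric. The hypotheses of [CLV] imply that $g_0$ is parabolic and, by Hölder's inequality, that $Y_\infty>0$. By Theorem 2(c), the flows of [BV1, BV2, CLV] are the minimal flow. Even in their setting, Theorem 3 adds two things: full convergence with no eigenvalue criterion, and convergence whenever $Y\le0$ with no sign condition on $S_0$.

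The threshold $Y_\infty$ cannot be raised in general. Viaclovsky's orbifold [Vi] has no conformal metric of constant scalar curvature and finite energy. So (i) always fails there, although initial energies can be arbitrarily close to $Y\le Y_\infty$.

**Example.** Let $b=0$, and let $S_\kappa$ be a positive constant. Put $\varrho^2=S_\kappa/((n-1)(n-2))$. Theorem 4(c) gives $g(t)\sim c\,x^{2\varrho-2}(dx^2+x^2\kappa)$, which is the cone over $\varrho^2\kappa$. So the flow instantly rescales the link to the size for which the cone is scalar flat.

**What is not claimed.** I do not extend the higher Hölder estimates of [BV1] at the edge. Convergence is not treated when $Y=Y_\infty=0$.

**Sources of the ideas.** The main tool is Lemma 2.1. It is a conformally invariant relative of the Euclidean contractions of Chmaycem–Jazar–Monneau [CJM], and its integration by parts is of Brezis–Oswald type [BO]. The scaling argument is due to Bénilan–Crandall [BC]. Theorem 3(a) has Euclidean precursors in [DKV, Va, JX]. Section 6 uses Simon's method [Si], which Brendle [Br] applied on closed manifolds. The Sobolev inequality in Section 7 follows Maz'ya [Mz]. Standard elliptic and parabolic theory is taken from [GT, LSU].

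## 2. A contraction inequality

A smooth family of conformal metrics is a *supersolution* if $\partial_tg\ge-Sg$, and a *subsolution* if $\partial_tg\le-Sg$. If $S_h\ge-A$, then $(c+At)h$ is a supersolution. If $S_h\le A$, then $(c-At)h$ is a subsolution while it is positive.

**Lemma 2.1.** *Let $g_1$ be a supersolution and $g_2$ a subsolution on an open set $U$. Put*
$$D=(f_2-f_1)_+,\qquad \ell=\tfrac12\log(f_2/f_1),\qquad G(\ell)=(2\sinh\ell)_+^{(n-2)/2}.$$
*For every Lipschitz function $\eta$ with compact support in $U$,*
$$\frac{d}{dt}\int\eta^2D^{n/2}+\frac{n(n-1)}2\int_{\{\ell>0\}}\eta^2u_1u_2\,G'(\ell)|\nabla\ell|^2\le na\int D^{(n-2)/2}|\nabla\eta|^2 .$$
*Any fixed metric of the conformal class may serve as background.*

*Proof.* When the two inequalities corresponding to (1.1) are subtracted, $S_0$ cancels:
$$\partial_t(f_2-f_1)\le a\Big(\frac{\Delta u_2}{u_2}-\frac{\Delta u_1}{u_1}\Big)=\frac{2(n-1)}{u_1u_2}\operatorname{div}(u_1u_2\nabla\ell).$$
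Since $f_2-f_1=2\sqrt{f_1f_2}\sinh\ell$, we have $D^{(n-2)/2}=u_1u_2G$. Hence
$$\partial_tD^{n/2}\le n(n-1)\,G\operatorname{div}(u_1u_2\nabla\ell).$$
Multiply by $\eta^2$ and integrate by parts. On $\{\ell>0\}$ use
$$2|\eta|G|\nabla\eta||\nabla\ell|\le\tfrac12\eta^2G'|\nabla\ell|^2+2\frac{G^2}{G'}|\nabla\eta|^2,\qquad \frac{G}{G'}=\frac{2\tanh\ell}{n-2}\le\frac2{n-2}.$$
For $n=3$ the function $G$ is not Lipschitz at $0$. In that case integrate by parts with $(G-\varepsilon)_+$ and let $\varepsilon\to0$. ∎

It follows that $\|(g_2-g_1)_+\|$ is nonincreasing in each of the following situations. In particular, the inequality $g_2\le g_1$ is then preserved.

- **(C1)** $g_2\le g_1$ outside a fixed compact subset of $U$. Take $\eta=1$ near that set.
- **(C2)** $U=M$ and $g_2\le g'$ for a fixed parabolic conformal metric $g'$. Take $g'$ as background, so that $D\le1$, and use its cutoffs.

## 3. Proof of Theorem 1

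**Approximation.** Exhaust $M$ by smooth connected domains $\Omega_j\Subset\Omega_{j+1}$. Choose $\chi_j\in C_c^\infty(\Omega_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\Omega_{j-1}$. For $0<\varepsilon\le1$, let $u_{j,\varepsilon}$ solve (1.1) on $\Omega_j$ with initial value $\chi_j+\varepsilon$ and boundary value $\varepsilon$.

To see that it exists for all time, choose $A\ge\sup_{\Omega_j}|S_0|$. Then $(C+At)g_0$ is an upper barrier. A positive stationary lower barrier for $u$ is $\varepsilon\psi/2$, where $-a\Delta\psi+A\psi=0$ and $\psi=1$ on $\partial\Omega_j$. So the equation stays uniformly parabolic on bounded time intervals. By [LSU, Ch. V] there is a global positive solution, continuous up to the boundary and smooth on $\Omega_j\times[0,\infty)$.

By (C1), $u_{j,\varepsilon}$ decreases to a limit $u_j$ as $\varepsilon\downarrow0$. On a bounded time interval, (C1) also gives $u_{j,\varepsilon'}\le u_{j+1,\varepsilon}$ once $\varepsilon'$ is small. Thus $u_j\le u_{j+1}$. Put $u=\lim_ju_j$, and write $g_{j,\varepsilon}$, $g_j$, $g$ for the corresponding tensors.

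For $\lambda>1$, the flow $\lambda g_{j,\varepsilon}(t/\lambda)$ has larger initial and boundary data than $g_{j,\varepsilon}$. By (C1),
$$g_{j,\varepsilon}(t)/t\ \text{ is nonincreasing, that is, }\ Lu_{j,\varepsilon}\ge-u_{j,\varepsilon}^N/t. \tag{3.1}$$

**Local bounds.** Let $\Omega\Subset M$ be a smooth domain with defining function $0<\rho\le1$. The metric $\rho^{-2}g_0$ has bounded scalar curvature. The scalar curvature of $\rho^{8/(n-2)}g_0$ is $\rho^{-2N}L(\rho^2)$. It is negative near $\partial\Omega$, hence bounded above. By (C1), for all large $j$ and all $\varepsilon$,
$$(1-At)\rho^{8/(n-2)}\le f_{j,\varepsilon}\le(C+At)\rho^{-2}\quad\text{on }\Omega, \tag{3.2}$$
where $A$ and $C$ depend only on $\Omega$.

Let $T$ be the supremum of the times at which $u(t)$ is not zero almost everywhere. By (3.2), $T>0$. Fix $0<t_1<T$. By (3.1), $u(t_1)$ is not zero almost everywhere.

By (3.1) and (3.2), on each compact set we have $(-a\Delta+C)u_{j,\varepsilon}(t_1)\ge0$ with a uniform $C$. The weak Harnack inequality therefore bounds $u_{j,\varepsilon}(t_1)$ below by a positive constant on each compact set, uniformly in $\varepsilon$ and in large $j$. By (3.1) the bound extends to each interval $[t_0,t_1]$ with $t_0>0$. By (3.2) it extends to $[0,t_1]$.

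Interior parabolic estimates now give convergence in $C^\infty_{\rm loc}(M\times[0,T))$. So $g$ is a Yamabe flow starting at $g_0$, and $S\ge-1/t$.

For $\psi\in C_c^\infty(M)$, the derivative of $\int u_{j,\varepsilon}^N\psi$ is $-\frac{n+2}4\int u_{j,\varepsilon}L\psi$. By (3.2) it is uniformly bounded on bounded time intervals. Hence $\int u^N\psi$ is continuous on $[0,\infty)$. If $T<\infty$, it follows that $u(t)\to0$ in $L^N_{\rm loc}$ as $t\uparrow T$. By (3.1) the convergence also holds almost everywhere.

**Contraction.** Let $\tilde g$ be a supersolution on $\overline\Omega_j\times[0,t]$. For small $\varepsilon$ it exceeds $g_{j,\varepsilon}$ near $\partial\Omega_j$. Apply (C1) and let $\varepsilon\to0$:
$$\|(g_j(t)-\tilde g(t))_+\|_{\Omega_j}\le\|(g_0-\tilde g(0))_+\|_{\Omega_j}. \tag{3.3}$$
Letting $j\to\infty$ gives (1.2).

**Uniqueness.** Apply Lemma 2.1 to two flows starting at $g_0$, with $\eta=\eta_j^{n/2}$. By Hölder's inequality, $I=\int\eta_j^nD^{n/2}$ satisfies $I'\le CI^{1-2/n}\|\nabla\eta_j\|_n^2$, and $I(0)=0$. Hence $I^{2/n}\le Ct\|\nabla\eta_j\|_n^2\to0$, so $D=0$. Now exchange the two flows. ∎

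## 4. Proof of Theorem 2

**(a)** For compactly supported Lipschitz $w$ and any Yamabe flow,
$$\int w^2\frac{\Delta u}u=\int\Big(w^2\frac{|\nabla u|^2}{u^2}-2w\frac{\nabla w\cdot\nabla u}u\Big)\ge-\int|\nabla w|^2 .$$
By (1.1), $\frac d{dt}\int w^2f\ge-E(w)$. Integrating and using Hölder's inequality,
$$\|g(t)\|\,\|w\|_p^2\ge\|w\|_2^2-tE(w). \tag{4.1}$$
Thus $\|g(t)\|\ge-tY$ for every Yamabe flow starting at $g_0$. This proves (a).

**(b)** We first show that the minimal flow satisfies
$$\|g(t)\|\le1+Y_-t,\qquad Y_-=\max(-Y,0). \tag{4.2}$$

Suppose $Y\ge0$. Let $\psi$ be the first Dirichlet eigenfunction of $L$ on $\Omega_{j+1}$. Then $s\psi^{4/(n-2)}g_0$ is a stationary supersolution for each $s>0$. Use it in (3.3) and let $s\to0$. This gives $\|g_j(t)\|\le1$.

Suppose $Y<0$. Then $Y_j=Y(\Omega_j)$ is negative for large $j$ and decreases to $Y$. Minimize the coercive functional $\frac12E(w)+\frac1p\int|w|^p$ on $H^1_0(\Omega_j)$. We obtain a positive solution of $Lw_j=-w_j^N$ that vanishes on $\partial\Omega_j$ and has $\|w_j\|_p^{p-2}=|Y_j|$. The metric $h_j=w_j^{4/(n-2)}g_0$ has scalar curvature $-1$ and $\|h_j\|=|Y_j|$. Use $(t+s)h_{j+1}$ in (3.3) and let $s\to0$. This gives $\|g_j(t)\|\le1+|Y|t$, and (4.2) follows.

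By (4.2) and Fatou's lemma, $V(t)=\operatorname{Vol}(g(t))\to1$ as $t\to0$.

For $\lambda>1$, apply (1.2) with $\tilde g(t)=\lambda^{-1}g(\lambda t)$ and rescale. Together with (3.1) this gives
$$\lambda g(t/\lambda)\ge g(t),\qquad\|\lambda g(t/\lambda)-g(t)\|\le\lambda-1. \tag{4.3}$$
Divide by $\lambda-1$ and let $\lambda\downarrow1$. Fatou's lemma gives $\|(1+tS)g\|\le1$, which is the stated integral bound. Hence
$$\|S\|_{L^{n/2}(g(t))}\le2/t+Y_-. \tag{4.4}$$

On $[t_0,t_1]\subset(0,T)$ we have $g(t)\le(t_1/t_0)g(t_0)$. By (4.4) and Hölder's inequality, $\int_{M\setminus\Omega_j}|S|\,dV_{g(t)}\to0$ uniformly on this interval. So $V\in C^1(0,T)$ and $V'=-\frac n2\int S\,dV$. Equivalently,
$$\frac d{dt}\|g\|=-\sigma. \tag{4.5}$$
Differentiating $g/\|g\|$ gives the normalized equation.

It remains to show that $\tau\to\infty$ as $t\to T$. If $T=\infty$, this follows from (4.2). If $T<\infty$, then $\|g(t)\|\to0$ by dominated convergence. Also $|\sigma|\le2/t+Y_-$ by (4.4). So $\|g(t)\|\le C(T-t)$ near $T$, and again $\tau\to\infty$.

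**(c)** By (a), $Y>-\infty$. By (1.2), $\tilde g\ge g$. By (C2), for $0<s<t$,
$$\|\tilde g(t)-g(t)\|^{n/2}\le\|\tilde g(s)-g(s)\|^{n/2}\le\operatorname{Vol}(\tilde g(s))-\operatorname{Vol}(g(s)).$$
The right side tends to $0$ with $s$, so the flows agree while both exist. If $T<\infty$, then $g\to0$ at $T$, so $\tilde g$ cannot exist longer.

**(d)** By (C1), $g(t)\ge th_j$ on $\Omega_j$. Hence $T=\infty$, and $g(t)/t$ decreases to a limit $h$ with $h\ge h_j$ for all large $j$.

For $t\in[\frac12,2]$, the flows $g(\lambda t)/\lambda$ are locally bounded above and below as $\lambda\to\infty$. They therefore converge in $C^\infty_{\rm loc}$ to $th$. So $th$ is a Yamabe flow, which means $S_h=-1$. The inequalities $h\ge h_j$ and (4.2) give $\|h\|=|Y|$.

Apply (1.2) with $\tilde g=(t+s)h$ and let $s\to0$. This gives $\|g(t)-th\|\le1$. With $g_\infty=h/|Y|$ we obtain $\|\bar g-g_\infty\|\le2/(|Y|t)$. Finally, $\|g(t)\|\ge|Y|t$ gives $\tau\le C+|Y|^{-1}\log t$ for $t\ge1$, which yields the stated rate. ∎

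## 5. Proof of Theorem 3(a)

### 5.1 A reference metric

Let $0<\varepsilon<Y_\infty$. The Yamabe constant of a small ball is close to $Y(S^n)\ge Y_\infty$. So $M$ is covered by one set $M\setminus K$ and finitely many balls, each with Yamabe constant at least $Y_\infty-\varepsilon$. Take subordinate smooth functions with $\sum\chi_i^2=1$, and put $W=a\sum|\nabla\chi_i|^2\in C_c^\infty(M)$. Then
$$\sum E(\chi_iw)=E(w)+\int Ww^2,\qquad\|w\|_p^2\le\sum\|\chi_iw\|_p^2 .$$
Therefore
$$(Y_\infty-\varepsilon)\|w\|_p^2\le E(w)+\int Ww^2\qquad(w\in C_c^\infty(M)). \tag{5.1}$$
In particular $Y\ge-\|W\|_{n/2}>-\infty$. The same argument gives $Y>-\infty$ as soon as $Y(M\setminus K)\ge0$ for some compact $K$.

Call a metric *tame* if it is parabolic, has finite volume and bounded scalar curvature, and for some compact set $K_0$ satisfies
$$\|w\|_p^2\le C\Big(\|\nabla w\|_2^2+\int_{K_0}w^2\Big)\qquad(w\in C_c^\infty(M)). \tag{5.2}$$

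**Lemma 5.1.** *There is a tame metric $\hat g=\phi^{4/(n-2)}g_0$ whose scalar curvature $\hat S$ has compact support. If $Y\le0$, then $\hat S\le0$.*

*Proof.* Fix $W\not\equiv0$ as in (5.1), with $\varepsilon=Y_\infty/2$. For large $j$ let
$$\Lambda_j=\inf\Big\{E(w):w\in H_0^1(\Omega_j),\ \int Ww^2=1\Big\}.$$
By (5.1), $\Lambda_j\ge-1$, and minimizing sequences are bounded in $L^p$, hence in $H^1_0(\Omega_j)$. So there is a minimizer $\phi_j>0$, and $L\phi_j=\Lambda_jW\phi_j$.

The $\Lambda_j$ decrease to a limit $\Lambda$, and $\|\phi_j\|_p\le C$ by (5.1). A subsequence converges in $C^\infty_{\rm loc}$ to some $\phi\in L^p$ with $\int W\phi^2=1$ and $L\phi=\Lambda W\phi$. By the strong maximum principle, $\phi>0$. Thus $\hat g$ has finite volume and $\hat S=\Lambda W\phi^{1-N}$.

By conformal covariance,
$$E(\phi w)=\hat E(w):=\int(a|\nabla w|_{\hat g}^2+\hat Sw^2)\,dV_{\hat g}.$$
So (5.1) gives (5.2). Taking $w=\phi_j/\phi$ gives $a\int|\nabla w|_{\hat g}^2\,dV_{\hat g}=\Lambda_j-\Lambda\to0$. Hence $\hat g$ is parabolic, with cutoffs $\min(1,\phi_j/\phi)$.

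Finally, if $\Lambda>0$, then $E(w)\ge\Lambda\int Ww^2$ and (5.1) imply $Y>0$. ∎

### 5.2 Three estimates on a tame manifold

In the rest of this section, integrals and derivatives refer to a tame background metric.

Truncation and multiplication by the cutoffs show that $C_c^\infty$ is dense in $H^1$. So (5.2) holds on $H^1$. Since the volume is finite, Rellich's theorem shows that $H^1\subset L^2$ is compact. A bounded function with bounded Laplacian lies in $H^1$, by Caccioppoli's inequality.

All energy estimates below concern bounded functions. They are derived with a factor $\eta_j^2$ inserted. The cross term is absorbed by half of the gradient term, at the cost of $C\int|\nabla\eta_j|^2\to0$. We do not repeat this step.

**Lemma 5.2.** *Given $A\ge0$ and $t_1>0$, there are $\varepsilon_0,C_0>0$ with the following property. Let $v>0$ on $U\times[0,t_1]$ satisfy, classically,*
$$v^{N-1}\partial_tv\le(n-1)\Delta v+Av^N\quad\text{where }v>1.$$
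*Suppose that $\{v>1\}$ lies in a compact subset of $U\times[0,t_1]$, or that $U=M$ and $v$ is bounded. If $l_0\ge1$ and $\int_{\{v(0)>l_0\}}v(0)^p\le\varepsilon_0$, then $v(t_1)\le C_0l_0$.*

*Proof.* We use De Giorgi's iteration. Put $w=e^{-(A+n-1)t}v$. Where $w>1$,
$$w^{N-1}\partial_tw\le(n-1)\vartheta(t)(\Delta w-w),\qquad \vartheta=(w/v)^{N-1}\in[c,1].$$
For $l\ge l_0$ put $\Phi_l(w)=\int_0^ws^{N-1}(s-l)_+\,ds$ and $I_l(t)=\int\Phi_l(w)$. Note that $\Phi_l(w)\le w^p1_{\{w>l\}}$. Testing with $(w-l)_+$ and using (5.2) gives
$$I_l'\le-c\|(w-l)_+\|_p^2 .$$
If $l_0\le l<l'\le2l_0$, then $w\le\frac{2l_0}{l'-l}(w-l)$ on $\{w>l'\}$. Since $I_{l'}$ is nonincreasing, for $s<s'$ we obtain
$$c(s'-s)\Big(\frac{l'-l}{2l_0}\Big)^2I_{l'}(s')^{2/p}\le I_l(s).$$
Put $l_i=(2-2^{-i})l_0$, $s_i=(1-2^{-i})t_1$ and $X_i=I_{l_i}(s_i)$. Then $X_{i+1}\le(C8^iX_i)^{p/2}$, with $C$ independent of $l_0$. Since $p/2>1$, we get $X_i\to0$ provided $X_0\le\varepsilon_0$ is small. Hence $w(t_1)\le2l_0$. ∎

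**Lemma 5.3.** *Let $v>0$ be smooth on $M$, and suppose $\Delta v\le Av$ where $v<1$, with $A>0$. Then $\inf_Mv\ge e^{-CA}\min(1,\min_{K_0}v)$.*

*Proof.* Put $Z=-\log(v+\varepsilon)$ and $l_0=-\log\min(1,\min_{K_0}v)$. For $l\ge l_0$, the function $(Z-l)_+$ is bounded and vanishes on $K_0$. Where it is positive, $-\Delta Z\le A$. Testing with it and using (5.2) gives $\|(Z-l)_+\|_p^2\le CA\|(Z-l)_+\|_1$. Hence, for $l'>l$,
$$\operatorname{Vol}\{Z>l'\}\le\Big(\frac{CA}{l'-l}\Big)^p\operatorname{Vol}\{Z>l\}^{p-1}.$$
Since $p-1>1$ and the volume is finite, Stampacchia's iteration gives $Z\le l_0+CA$. Let $\varepsilon\to0$. ∎

Put $r=1+2/n$. Hölder's inequality and (5.2) give the parabolic Sobolev inequality
$$\|w^2\|_{L^r(M\times I)}\le C\Big(\sup_I\|w\|_2^2+\int_I\|w\|_{H^1}^2\,dt\Big). \tag{5.3}$$

**Lemma 5.4.** *Let $Z>0$ be bounded and $C^1$ on $M\times[t_0,t_1]$. Let $dm_t$ be measures uniformly equivalent to the background volume. Suppose that $P\ge0$ and that, for all $q\ge n/2$, as distributions in $t$,*
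$$\frac d{dt}\int Z^q\,dm_t+c\int|\nabla Z^{q/2}|^2\le q\int PZ^q .$$
*Fix $s\in(t_0,t_1)$. If $P\in L^{(n+2)/2}(M\times[t_0,t_1])$, then for every $q<\infty$*
$$\|Z\|_{L^q(M\times[s,t_1])}\le C_q\|Z\|_{L^{n/2}(M\times[t_0,t_1])}.$$
*If $P\in L^{n+2}$, this also holds for $q=\infty$. The constants do not depend on $Z$.*

*Proof.* This is the Brezis–Kato–Moser iteration. Let $\zeta(t)$ be Lipschitz with $\zeta(t_0)=0$. The hypothesis and (5.3) give
$$\|\zeta^2Z^q\|_{L^r}\le C\iint\big(qP\zeta^2+\zeta^2+|(\zeta^2)'|\big)Z^q.$$
The exponent dual to $r$ is $(n+2)/2$. Choose $l=l(q)$ with $Cq\|P1_{\{P>l\}}\|_{(n+2)/2}\le\frac12$, and absorb that part of $P$ on the left. For $t_0\le s'<s''<t_1$ we obtain
$$\|Z\|^q_{L^{qr}(M\times[s'',t_1])}\le C\Big(1+ql+\frac1{s''-s'}\Big)\|Z\|^q_{L^q(M\times[s',t_1])}.$$
Finitely many such steps prove the first claim.

If $P\in L^{n+2}$, then $\|P1_{\{P>l\}}\|_{(n+2)/2}\le\|P\|_{n+2}^2/l$, so we may take $l=Cq$. Iterate with $q_i=r^in/2$ and time steps $2^{-i-1}(s-t_0)$. The $i$-th step costs a factor at most $C^{(i+1)/q_i}$, and the product of these factors converges. ∎

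### 5.3 Bounds on the metric

Use $\hat g$ as background, and write $g=v^{4/(n-2)}\hat g$, so that $v=u/\phi$.

For small $\varepsilon$, the function $u_{j,\varepsilon}/\phi$ is less than $1$ near $\partial\Omega_j$. Its initial value is at most $2/\phi$, which lies in $L^p(\hat g)$ because $g_0$ has finite volume. So Lemma 5.2 applies with $l_0$ independent of $j$ and $\varepsilon$. Hence $v(t)$ is bounded for each $t>0$.

Since $S\ge-1/t$, we have $a\Delta v\le\hat Sv+v^N/t$. Lemma 5.3 gives $\inf v(t)>0$ for $0<t<T$. Because $g(t)/t$ is monotone, both bounds are uniform on compact subintervals of $(0,T)$.

### 5.4 Bounds on the curvature

Fix $[t_0,t_1]\subset(0,T)$ and $1<\lambda\le2$. Let $g_1=g$ and $g_2=\lambda g(t/\lambda)$. By (4.3) and the strong maximum principle, $g_2>g_1$. Both are equivalent to $\hat g$ on $[t_0,t_1]$, uniformly in $\lambda$.

In Lemma 2.1 we therefore have $D\asymp\ell$ and $G'(\ell)\asymp\ell^{(n-4)/2}$. That lemma, with the cutoffs of $\hat g$, and (4.3) give
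$$\sup_{[t_0,t_1]}\int\ell^{n/2}+\int_{t_0}^{t_1}\!\!\int|\nabla\ell^{n/4}|^2\le C(\lambda-1)^{n/2}.$$
By (5.3), $\|\ell\|_{L^{(n+2)/2}}\le C(\lambda-1)$. As $\lambda\downarrow1$, $2\ell/(\lambda-1)\to1+tS$ pointwise. So $S\in L^{(n+2)/2}(M\times[t_0,t_1])$ by Fatou's lemma.

Now put $\rho=u_2/u_1>1$ and $Z=\rho^N-1$. We have $S_{g_2}=\rho^{-N}(-a\Delta_g\rho+S\rho)$ and $\partial_t\log\rho=\frac{n-2}4(S-S_{g_2})$. Hence
$$\partial_tZ=\tfrac{n+2}4\big(a\Delta_g\rho+S(\rho^N-\rho)\big),\qquad0\le\rho^N-\rho\le Z.$$
Multiply by $qZ^{q-1}$ and integrate against $dV_g$. Use $\nabla Z=N\rho^{N-1}\nabla\rho$ and $\partial_tdV_g=-\frac n2S\,dV_g$. This gives the hypothesis of Lemma 5.4 with $P=C|S|$, with constants independent of $\lambda$.

Moreover $\|Z\|_{L^{n/2}}\le C(\lambda-1)$, and $Z/(\lambda-1)\to\frac{n+2}4(1+tS)$. The first part of Lemma 5.4 gives $S\in L^{n+2}$ on every compact subinterval of $(0,T)$. The second part then gives $S\in L^\infty$ on every such interval. This proves Theorem 3(a). ∎

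## 6. Proof of Theorem 3(b) and (c)

Now write $\bar g(\tau)=v^{4/(n-2)}\hat g$. Put
$$\hat L=-a\Delta_{\hat g}+\hat S,\qquad \xi=v^{p/2},\qquad R(\tau)=\|\bar S-\sigma\|_{L^2(\bar g)}.$$
By part (a), $v$, $\hat Lv$ and $\partial_\tau v$ are bounded on compact intervals of positive times. Hence $v\in H^1$ and $\sigma=\hat E(v)\ge Y$. Also
$$\sigma(\tau)-\sigma(s)=\int(v(\tau)-v(s))(\hat Lv(\tau)+\hat Lv(s)).$$
Dominated convergence gives
$$\sigma'=-\tfrac{n-2}2R^2,\qquad\|\partial_\tau\xi\|_2=\tfrac n4R. \tag{6.1}$$
So $\sigma$ decreases to a finite limit $\sigma_\infty$, and $\int_1^\infty R^2<\infty$. Consequently
$$\sup_{|s-\tau|\le2}\|\xi(s)-\xi(\tau)\|_2\to0\quad\text{as }\tau\to\infty. \tag{6.2}$$
By (4.2), $\bar S\ge-\|g(t)\|/t\ge-C$ for $\tau\ge1$.

If $\sigma=\sigma_\infty$ at a finite time, the flow is stationary from then on and (i) holds. We may therefore assume that $\sigma>\sigma_\infty$ at all times.

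**Step 1: loss of volume.** Let $\tau_i\to\infty$. Choose $\tau_i'\in[\tau_i,\tau_i+1]$ with $R(\tau_i')\to0$. The functions $v_i=v(\tau_i')$ are bounded in $H^1$. Along a subsequence they converge to some $v_\infty\ge0$ weakly in $H^1$, strongly in $L^2$, and almost everywhere. By (6.2) we may assume that $v(\tau_i)\to v_\infty$ almost everywhere too.

We have $\|\hat Lv_i-\sigma v_i^N\|_{p/N}\le R(\tau_i')\to0$. Hence $\hat Lv_\infty=\sigma_\infty v_\infty^N$ weakly, and $\hat E(v_\infty)=\sigma_\infty\|v_\infty\|_p^p$.

Put $m=1-\|v_\infty\|_p^p$. Weak convergence gives $\hat E(v_i-v_\infty)\to\sigma_\infty m$. The Brezis–Lieb lemma gives $\|v_i-v_\infty\|_p^p\to m$. Apply (5.1), transferred to $H^1(\hat g)$, to $v_i-v_\infty$. Letting $i\to\infty$ and then $\varepsilon\to0$, we get $Y_\infty m^{2/p}\le\sigma_\infty m$. So either $m=0$ or $\sigma_\infty m^{2/n}\ge Y_\infty$.

If $m=0$ never occurs, then (ii) holds. Assume from now on that $m=0$ for one sequence. Then $\xi(\tau_i)\to\xi_\infty=v_\infty^{p/2}$ in $L^2$. We prove (i).

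**Step 2: from $L^2$ to $L^\infty$.** Suppose that $\tau$ is large and $\|\xi(\tau)-\xi_\infty\|_2\le\varepsilon_1$. By (6.2), for $s\in[\tau-2,\tau]$ and any $l>0$,
$$\|\xi(s)1_{\{\xi(s)>2l\}}\|_2\le2\|(\xi(s)-l)_+\|_2\le4\varepsilon_1+2\|(\xi_\infty-l)_+\|_2 .$$
Fix $\varepsilon_1$ small and $l$ large. Lemma 5.2, with $t_1=1$, gives $v\le C$ on $[\tau-1,\tau]$.

Since $\int v^p=1$ and $\hat g$ has finite volume, it follows that $\int_Kv\ge c$ for a fixed compact connected set $K\supset K_0$. Since $\bar S\ge-C$, the weak Harnack inequality and Lemma 5.3 give $v\ge c$ on $M\times[\tau-1,\tau]$. These constants do not depend on $\tau$.

In particular $v_\infty\asymp1$. So $g_\infty=v_\infty^{4/(n-2)}\hat g$ is a smooth tame metric of unit volume and scalar curvature $\sigma_\infty$. Take it as the new background, so that $v_\infty=\xi_\infty=1$. This does not change $\|\xi-\xi_\infty\|_2$. The equation becomes
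$$\partial_\tau v^N=\tfrac{n+2}4\big(a\Delta v+\sigma v^N-\sigma_\infty v\big).$$
On $[\tau-1,\tau]$ put $Z=\big((v^N-1)^2+(\sigma(\tau-1)-\sigma_\infty)^2\big)^{1/2}$. This is a convex function of $v^N$, so
$$\partial_\tau Z\le(n-1)\operatorname{div}(v^{1-N}\nabla Z)+CZ.$$
Lemma 5.4 with constant $P$ bounds $\|Z(\tau)\|_\infty$ by $C\|Z\|_{L^{n/2}(M\times[\tau-1,\tau])}$. The latter is small when $\varepsilon_1$ is small and $\tau$ is large. We have proved:

> **(∗)** For every $\varepsilon>0$ there is $\varepsilon_1>0$ such that, for all large $\tau$, $\|\xi(\tau)-1\|_2\le\varepsilon_1$ implies $\|v(\tau)-1\|_\infty\le\varepsilon$.

**Step 3: a Łojasiewicz–Simon inequality.** We claim that there are $\varepsilon>0$ and $\theta\in(0,\frac12]$ such that, for all large $\tau$ with $\|v(\tau)-1\|_\infty\le\varepsilon$,
$$(\sigma-\sigma_\infty)^{1-\theta}\le CR. \tag{6.3}$$

Let $J(v)=\frac12\int(a|\nabla v|^2+\sigma_\infty v^2)-\frac{\sigma_\infty}p\int v^p$. Its gradient is $J'(1+w)=\mathcal Aw-Q(w)$, where
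$$\mathcal A=-a\Delta-(N-1)\sigma_\infty,\qquad Q(w)=\sigma_\infty\big((1+w)^N-1-Nw\big).$$
The self-adjoint operator $\mathcal A$, with form domain $H^1$, has compact resolvent. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel. Then $\mathcal G=(\mathcal A+\Pi)^{-1}$ is bounded on $L^2$.

The Sobolev inequality implies $\|e^{t\Delta}\|_{L^1\to L^\infty}\le Ct^{-n/2}$ for $t\le1$ [D, §2.4]. Hence $(1-\Delta)^{-1}$ maps $L^{q_1}$ to $L^{q_2}$ when $0\le1/q_1-1/q_2<2/n$. A finite bootstrap shows that $\ker\mathcal A\subset L^\infty$ and that $\mathcal G$ is bounded on $L^\infty$.

The map $Q$ is analytic near $0$ in $L^\infty$, and $DQ(0)=0$. By the analytic implicit function theorem, for small $\zeta\in\ker\mathcal A$ the equation
$$\bar w=\mathcal G(\zeta+Q(\bar w))$$
has a small solution $\bar w(\zeta)$, with $\bar w(0)=0$. It is analytic with values in $L^\infty$, and therefore also with values in the domain of $\mathcal A$. It satisfies $J'(1+\bar w)=\zeta-\Pi\bar w$.

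The function $\zeta\mapsto J(1+\bar w(\zeta))$ is analytic, and its gradient is bounded by $C\|J'(1+\bar w)\|_2$. The finite-dimensional Łojasiewicz inequality gives $\theta\in(0,\frac12]$ with
$$|J(1+\bar w)-J(1)|^{1-\theta}\le C\|J'(1+\bar w)\|_2. \tag{6.4}$$

Now let $w=v(\tau)-1$, which lies in the domain of $\mathcal A$. Put $\zeta=\Pi w$ and $d=\|J'(v)\|_2$. Then $w=\mathcal G(\zeta+Q(w)+J'(v))$, so
$$\|w-\bar w\|_2\le C\varepsilon\|w-\bar w\|_2+Cd .$$
For small $\varepsilon$ this gives $\|w-\bar w\|_2\le Cd$. Hence $\|J'(1+\bar w)\|_2=\|\Pi(w-\bar w)\|_2\le Cd$. The trapezoid rule is exact for the quadratic part of $J$, so
$$J(v)-J(1+\bar w)=\tfrac12\big\langle J'(v)+J'(1+\bar w),\,w-\bar w\big\rangle+O(\|w-\bar w\|_2^2)=O(d^2).$$

Since $J(v)-J(1)=\frac12(\sigma-\sigma_\infty)$, inequality (6.4) yields $\sigma-\sigma_\infty\le C(d^{1/(1-\theta)}+d^2)$. For large $\tau$ we have $\sigma-\sigma_\infty\le1$, and so $(\sigma-\sigma_\infty)^{1-\theta}\le Cd$.

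Finally, $J'(v)=(\bar S-\sigma_\infty)v^N$ gives $d\le CR+C(\sigma-\sigma_\infty)$. The last term can be absorbed for large $\tau$. This proves (6.3).

**Step 4: convergence.** Take $\varepsilon$ from Step 3 and $\varepsilon_1$ from (∗). While $\|\xi-1\|_2\le\varepsilon_1$, (6.1) and (6.3) give
$$\|\partial_\tau\xi\|_2\le-C\frac d{d\tau}(\sigma-\sigma_\infty)^\theta .$$
Starting at $\tau_i$, and for as long as $\xi$ stays in this ball,
$$\|\xi(\tau)-1\|_2\le\|\xi(\tau_i)-1\|_2+C(\sigma(\tau_i)-\sigma_\infty)^\theta .$$
The right side tends to $0$ as $i\to\infty$. So for large $i$ the flow never leaves the ball, and $\xi(\tau)\to1$ in $L^2$. By (∗), $v\to1$ uniformly. The two alternatives clearly exclude each other, so (b) is proved.

**Proof of (c).** If $\sigma(\tau_0)\le Y_\infty$, then either the flow is stationary after $\tau_0$ or $\sigma_\infty<Y_\infty$. In both cases (i) holds.

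Suppose $Y\le0$. By Lemma 5.1, $c\hat g$ is a stationary subsolution. Fix $t_0\in(0,T)$. By part (a) and (C2), $g(t)\ge c\hat g$ for all $t\ge t_0$ if $c$ is small. So $T=\infty$, and (4.5) forces $\sigma_\infty\le0$. Thus (i) holds.

Suppose $g_0$ is parabolic and $S_0\in L^1$. Taking $w=\eta_j$ in (4.1) gives $\|g(t)\|\ge1-t\int S_0$. By (4.5) and the monotonicity of $\sigma$, we have $\|g(t)\|\le1-t\sigma(\tau(t))$. Hence $\sigma\le\int S_0\le Y_\infty$, and the first case applies. ∎

## 7. Proof of Theorem 4 and Corollary 5

### 7.1 Preliminaries

We may assume $\delta\le1/3$. Use local coordinates $y$ on $B$ and $z$ on the fibre. Call $x\partial_x$, $x\partial_y$ and $\partial_z$ the *edge derivatives*.

In the coframe $dx/x$, $dy/x$, $dz$, the coefficients of $x^{-2}g_0$ equal $\operatorname{diag}(1,g_B,\kappa_y)$ up to an error that is $O(x^\delta)$ together with two edge derivatives. Applying $x\partial_y$ to a smooth coefficient gains a factor $x$. So, to leading order, $L$ can be computed with $y$ frozen, on the product of $\mathbb R^b$ and an exact cone:
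$$a^{-1}x^2L=-(x\partial_x+\beta)^2-x^2g_B^{ij}\partial_{y^i}\partial_{y^j}+P_y+\mathcal R. \tag{7.1}$$
Here $\mathcal R$ has order at most two in the edge derivatives, and its coefficients are $O(x^\delta)$.

In particular, $S_0=x^{-2}(S_{\kappa_y}-k(k-1))+O(x^{\delta-2})$, and the first term vanishes if $k=1$. Since $dV\asymp x^k\,dx\,dy\,dz$, we get $S_0\in L^1$.

Let $\eta_j$ equal $0$ for $x\le e^{-2j}$, equal $1$ for $x\ge e^{-j}$, and be linear in $\log x$ in between. Then
$$\int x^{-2\beta}|\nabla\eta_j|^2\,dV\le C/j. \tag{7.2}$$
Since $\beta\ge0$, the metric $g_0$ is parabolic. If $b=0$, then also $\int|\nabla\eta_j|^n\le Cj^{1-n}$. Theorem 1 then gives the uniqueness statement in (d).

We will use the identity
$$a\operatorname{div}\big(\psi^2\nabla(\varphi/\psi)\big)=\varphi L\psi-\psi L\varphi \tag{7.3}$$
and the following minimum principle.

> **(MP)** Let $O$ be an open subset of the collar. Let $\psi>0$ satisfy $\int_O\psi^2|\nabla\eta_j|^2\to0$ for some cutoffs. Let $w$ be smooth and bounded below on $\overline O\cap M$, with $w\ge0$ on $\partial O\cap M$. If $\operatorname{div}(\psi^2\nabla w)\le0$ where $w<0$, then $w\ge0$ in $O$.

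Indeed, testing with $\eta_j^2w_-$ gives $\nabla w_-=0$. So $w_-$, extended by zero to $M$, vanishes. By (7.2), (MP) applies to any $\psi\le Cx^{-\beta}$.

### 7.2 Proof of (a)

Choose coordinates on $B$ that are orthonormal at $y_0$. Consider the model metric $dx^2+|dy|^2+x^2\kappa_{y_0}$ on $(0,\infty)\times\mathbb R^b\times F_{y_0}$. For $w=x^{-\beta}\omega(y_0,z)\chi_1(\log x)\chi_2(y)$, its energy is
$$a\iint\Big[\big(\chi_1'(s)^2+\mu(y_0)\chi_1(s)^2\big)\chi_2^2+e^{2s}\chi_1(s)^2|\nabla\chi_2|^2\Big]ds\,dy .$$
This is negative if first $\chi_1$ and then $\chi_2$ are chosen sufficiently spread out. So the conformal Laplacian of the model has negative first Dirichlet eigenvalue on some smooth relatively compact domain $\Omega$. We may assume that $\Omega$ contains $\{(1,0)\}\times F_{y_0}$.

Pull back $\rho^{-2}g_0$ by the map $(x,y,z)\mapsto(\rho x,y_1+\rho y,z)$. As $\rho\to0$ and $y_1\to y_0$, these metrics converge to the model in $C^2(\overline\Omega)$. So their first Dirichlet eigenvalues are at most $-c<0$. Their first eigenfunctions $\psi$, normalized by $\max\psi=1$, converge uniformly to that of the model. Hence $\psi\ge c'>0$ on $\{(1,0)\}\times F_{y_0}$.

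The metric $h=\psi^{4/(n-2)}\rho^{-2}g_0$ has scalar curvature at most $-c$ and vanishes on $\partial\Omega$. So $cth$ is a subsolution, and by (C1) every Yamabe flow satisfies $g(t)\ge cth$. Evaluating on the fibre $\{x=\rho,\ y=y_1\}$ proves (a). Since $\int_0x^{k-n}dx=\infty$, the volume of $g(t)$ is infinite.

### 7.3 Proof of (b)

Assume $\mu\ge0$. Since $\sqrt\mu$ need not be smooth, we regularize it. Put
$$\nu=\sqrt{\mu(y)+x},\qquad\Psi=x^{\nu-\beta}\omega .$$
We have $0\le\nu-\sqrt\mu\le x^{1/2}$. Because $\nu\ge x^{1/2}$, all first and second edge derivatives of $\nu$ are $O(x^{1/2})$. Also $x^{1/2}|\log x|=O(x^\delta)$. Hence $\Psi=x^\gamma\omega\,(1+O(x^\delta))$ and $x|\nabla\log\Psi|\le C$. By (7.1), for each fixed $\varepsilon\ge0$,
$$a^{-1}x^2L(x^\varepsilon\Psi)=-\big(\varepsilon^2+2\varepsilon\nu+O(x^\delta)\big)x^\varepsilon\Psi. \tag{7.4}$$
So on a small collar $U=\{x<x_0\}$ the functions $\Psi_\pm=(1\mp x^{\delta/2})\Psi$ satisfy
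$$L\Psi_+\ge0\ge L\Psi_-.$$
For $w\in C_c^\infty(U)$,
$$E(\Psi_+w)=a\int\Psi_+^2|\nabla w|^2+\int w^2\Psi_+L\Psi_+\ge a\int\Psi_+^2|\nabla w|^2. \tag{7.5}$$
Thus $Y(U)\ge0$, and $Y>-\infty$ by the remark after (5.1).

### 7.4 Proof of (c)

**Positivity of $Y_\infty$.** Cover $U$, with bounded overlap, by boxes of diameter comparable to $x$ that are uniformly bi-Lipschitz to Euclidean cubes. Summing the $L^1$ Sobolev inequality over these boxes gives, for compactly supported $\Theta\ge0$,
$$\|\Theta\|_{n/(n-1)}\le C\int\big(|\nabla\Theta|+\Theta/x\big). \tag{7.6}$$
Put $q=2(n-1)/(n-2)$, so that $q-1=p/2$. Then $\Psi_+^q\,dV\asymp x^{m(y)}\,dx\,dy\,dz$, where
$$m(y)=k+q\gamma(y)=\frac b{n-2}+q\sqrt{\mu(y)} .$$
By hypothesis, $m(y)\ge m_0>0$. Integration by parts in $x$ gives
$$\int x^{m-1}|w|^q\,dx\le m_0^{-1}\int x^m\big|\partial_x|w|^q\big|\,dx\qquad(w\in C_c^\infty(U)).$$
Apply (7.6) to $\Theta=|\Psi_+w|^q$. Using the last inequality and then Cauchy–Schwarz,
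$$\|\Psi_+w\|_p^q\le C\int\Psi_+^q\Big(\big|\nabla|w|^q\big|+\frac{|w|^q}x\Big)\le C\int\Psi_+^q|w|^{q-1}|\nabla w|\le C\|\Psi_+w\|_p^{q-1}\|\Psi_+\nabla w\|_2 .$$
With (7.5) this gives $Y(U)>0$. Hence $Y_\infty>0$.

**Two-sided bounds.** Let $\phi$ be as in Lemma 5.1. Shrink $U$ so that $L\phi=0$ on it. By (7.3),
$$\operatorname{div}\big(\phi^2\nabla(\Psi_+/\phi)\big)\le0,\qquad\operatorname{div}\big(\Psi_-^2\nabla(\phi/\Psi_-)\big)\le0 .$$
The principle (MP) applies with the weight $\phi$, because $\hat g$ is parabolic. It also applies with the weight $\Psi_-\le Cx^{-\beta}$. So each quotient is bounded below by its minimum on $\{x=x_0\}$. Thus $\phi\asymp\Psi$. By Theorem 3(a), $u(t)\asymp\Psi$ for each $t\in(0,T)$.

**The leading coefficient.** Fix $t\in(0,T)$. Put $w=u(t)/\Psi\asymp1$ and
$$\mathcal P=x^2\Psi^{-2}\operatorname{div}(\Psi^2\nabla\,\cdot\,).$$
In terms of edge derivatives, $\mathcal P$ is uniformly elliptic, with bounded coefficients and no term of order zero. By (7.3),
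$$\mathcal Pw=a^{-1}x^2w\,(L\Psi/\Psi-Sf).$$
Here $S$ is bounded, $x^2f\asymp x^{(2b+4\sqrt\mu)/(n-2)}$, and $x^2L\Psi/\Psi=O(x^\delta)$. So $|\mathcal Pw|\le Cx^\varepsilon$ for some $\varepsilon>0$. By (7.3) and (7.4), for small $x$,
$$\mathcal Px^\varepsilon\ge\tfrac12\varepsilon^2x^\varepsilon,\qquad\mathcal Px\ge\tfrac12x .$$

Fix $y_0\in B$. For small $\rho$ let $O_\rho=\{x<\vartheta\rho,\ |y-y_0|<\rho\}$, a union of whole fibres. Put
$$H=\frac12+\frac x{\vartheta\rho}-\frac{4|y-y_0|^2}{\rho^2}.$$
On $O_\rho$ we have $|\mathcal P(|y-y_0|^2)|\le Cx\rho$. So we can fix $\vartheta\in(0,1)$, independent of $\rho$ and $y_0$, such that $\mathcal PH\ge0$. Let $\Sigma=\{x=\vartheta\rho/2,\ |y-y_0|\le\rho/2\}$. Then $H\le1$ on $\Sigma$, and $H\le0$ on the rest of $\partial O_{\rho/2}\cap M$. Also $H\ge\frac14$ on $O_{\rho/4}$.

Let $\operatorname{osc}(\rho)$ be the oscillation of $w$ on $O_\rho$. One of the nonnegative functions $w-\inf_{O_\rho}w$ and $\sup_{O_\rho}w-w$ is at least $\frac12\operatorname{osc}(\rho)$ at some point of $\Sigma$. Call it $\varphi$. Rescale $(x,y-y_0)$ by $1/\rho$ and apply the interior Harnack inequality. Since the fibres are connected,
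$$\varphi\ge l:=\big(c\operatorname{osc}(\rho)-C\rho^\varepsilon\big)_+\quad\text{on }\Sigma.$$
For a large constant $C'$, the function $\varphi+C'(\rho^\varepsilon-x^\varepsilon)-lH$ is bounded and $\mathcal P$-superharmonic on $O_{\rho/2}$. It is nonnegative on $\partial O_{\rho/2}\cap M$, so by (MP) it is nonnegative inside. Therefore
$$\operatorname{osc}(\rho/4)\le(1-c/4)\operatorname{osc}(\rho)+C\rho^\varepsilon .$$
Iteration gives $\operatorname{osc}(\rho)\le C\rho^\alpha$ for some $\alpha\in(0,\delta]$, uniformly in $y_0$. Hence $w=c(t,y)+O(x^\alpha)$, where $c(t,\cdot)$ is positive and Hölder continuous. This proves (c).

### 7.5 Proof of (d)

Uniqueness was shown in §7.1. Now $\beta=(n-2)/2$. Near a cone point with $\mu=0$ put $\psi=(x|\log x|)^{-\beta}\omega$. By (7.1),
$$a^{-1}x^2L\psi=\big(-\beta(\beta+1)|\log x|^{-2}+O(x^\delta)\big)\psi .$$
Since $\psi^{N-1}\asymp(x\log x)^{-2}$, we get $L\psi\le-c\psi^N$ for small $x$. Also $Lu\ge-u^N/t$. By (7.3),
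$$\operatorname{div}\big(\psi^2\nabla(u/\psi)\big)\le0\quad\text{wherever }(u/\psi)^{N-1}\le ct .$$
Apply (MP) to $u/\psi-c'$, with $c'=c'(t)>0$ small. This gives $u(t)\ge c'\psi$, which is the stated bound. The end is complete because $\int_0dx/(x|\log x|)=\infty$. Theorem 4 is proved. ∎

### 7.6 Proof of Corollary 5

After scaling, assume $\operatorname{Vol}(g_0)=1$. The eigenvalue condition says that $\mu\equiv\beta^2$.

Suppose a flow with $g(t)\asymp g_0$ exists on $[0,t_1]$. It has finite volume, so $\mu\ge0$. Its volume is continuous by dominated convergence, and $g_0$ is parabolic. By Theorem 2(c) it is the minimal flow, which proves uniqueness. Theorem 4(d) excludes cone points with $\mu=0$. So Theorem 4(c) applies and gives $\gamma\equiv0$, that is, $\mu\equiv\beta^2$.

Conversely, suppose $\mu\equiv\beta^2$. Either $k\ge2$ and $\mu>0$, or $k=1$ and $b=n-2\ge1$. So §7.4 applies and gives $\phi\asymp1$, that is, $\hat g\asymp g_0$.

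Let $A=\sup|\hat S|$. For suitable constants, (C2) and (3.3) give
$$(c-At)\hat g\le g(t)\le(C+At)\hat g .$$
This is uniform equivalence near $t=0$. Theorem 3(a) gives it at all later times, and Theorem 2(b) shows that the normalization exists for all time. ∎

## References

- [AB] K. Akutagawa, B. Botvinnik, *Yamabe metrics on cylindrical manifolds*, Geom. Funct. Anal. 13 (2003).
- [ACM] K. Akutagawa, G. Carron, R. Mazzeo, *The Yamabe problem on stratified spaces*, Geom. Funct. Anal. 24 (2014); arXiv:1210.8054.
- [BV1] E. Bahuaud, B. Vertman, *Yamabe flow on manifolds with edges*, Math. Nachr. 287 (2014); arXiv:1107.5350.
- [BV2] E. Bahuaud, B. Vertman, *Long-time existence of the edge Yamabe flow*, J. Math. Soc. Japan 71 (2019); arXiv:1605.03935.
- [BC] P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
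- [Br] S. Brendle, *Convergence of the Yamabe flow for arbitrary initial energy*, J. Differential Geom. 69 (2005).
- [BO] H. Brezis, L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. 10 (1986).
- [CLV] G. Carron, J. O. Lye, B. Vertman, *Convergence of the Yamabe flow on singular spaces with positive Yamabe constant*, Tohoku Math. J. 75 (2023); arXiv:2106.01799.
- [CJM] G. Chmaycem, M. Jazar, R. Monneau, *A new contraction family for porous medium and fast diffusion equations*, arXiv:1406.6588.
- [D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.
- [DKV] E. DiBenedetto, Y. C. Kwong, V. Vespri, *Local space-analyticity of solutions of certain singular parabolic equations*, Indiana Univ. Math. J. 40 (1991).
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
- [JX] T. Jin, J. Xiong, *Optimal boundary regularity for fast diffusion equations in bounded domains*, arXiv:1910.05160.
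- [K] S. Kim, *Scalar curvature on noncompact complete Riemannian manifolds*, Nonlinear Anal. 26 (1996).
- [LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
- [LV] J. O. Lye, B. Vertman, *Long time existence of Yamabe flow on singular spaces with positive Yamabe constant*, Anal. PDE 16 (2023).
- [Ma] L. Ma, *Global Yamabe flow on asymptotically flat manifolds*, arXiv:2102.02399.
- [MA] L. Ma, Y. An, *The maximum principle and the Yamabe flow*, in Partial Differential Equations and Their Applications, World Scientific, 1999.
- [Mz] V. Maz'ya, *Sobolev Spaces*, Springer, 1985.
- [R] N. Roidos, *Conic manifolds under the Yamabe flow*, J. Evol. Equ. 20 (2020).
- [Sc] M. B. Schulz, *Incomplete Yamabe flows and removable singularities*, arXiv:1907.02059.
- [Sh] Y. Shao, *The Yamabe flow on incomplete manifolds*, arXiv:1506.07018.
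- [Si] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).
- [Va] J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford Univ. Press, 2006.
- [Vi] J. Viaclovsky, *Monopole metrics and the orbifold Yamabe problem*, Ann. Inst. Fourier 60 (2010).
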